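# Multiobjective Assignment With Gaussian Costs: Face Numbers of Random Projections of the Birkhoff Polytope

Claude

*Autonomous unpublished manuscript*

*Abstract*—The number of extreme supported solutions is a basic measure of the complexity of a multiobjective problem. For the $n\times n$ assignment problem with $k$ objectives, these solutions are vertices of a $k$-dimensional projection of the Birkhoff polytope. General results bound their average number by a polynomial in $n$ but do not determine the exponent. In this paper, we solve this problem for independent Gaussian costs and every fixed $k\ge3$. We first derive an exact expression for the external angles of the Birkhoff polytope. We then show that the expected number of $j$-dimensional faces of the projection is asymptotic to $\kappa_{k,j}(n^{3/4}\sqrt{\log n})^{k-1}$, where $\kappa_{k,j}>0$ is a finite sum of explicit integrals indexed by cubic multigraphs. In particular, with three objectives the expected number of extreme supported assignments is asymptotic to $\frac{61}{864}\pi^{5/2}n^{3/2}\log n$.

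*Index Terms*—Birkhoff polytope, external angle, matrix-tree theorem, multiobjective optimization, random assignment, random projection.

## I. INTRODUCTION

A standard way to treat a problem with $k$ linear objectives is to optimize their positively weighted sums [1]. A solution that is the unique optimum of such a sum is called *extreme supported*. Any method that explores all weights must list all of these solutions. For the assignment problem, they are vertices of a $k$-dimensional image of the Birkhoff polytope $B_n$. In the worst case, even a planar image of $B_n$ has superpolynomially many vertices [2].

Random instances behave much better. Moitra and O'Donnell [3] and Brunsch and Röglin [4] bounded the smoothed number of Pareto optima of binary programs. For $n^2$ variables, their bounds grow like $n^{4(k-1)}$. Goyal and Rademacher [5] obtained average-case lower bounds for other feasible sets. Black and Criado [6] studied random planar images of a fixed polytope and showed that, for $B_n$, the expected number of vertices lies between a constant and $O(n^{3/2})$.

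To our knowledge, the order of growth has not been determined for any $k\ge3$. The method of [6] compares the perimeter of the image with the lengths of the edges. A comparison of this kind does not identify the exponent, because the volumes of the $r$-dimensional faces of $B_n$ range from order $1$ to order $n^{r/2}$. One has to find which faces survive the projection. Moreover, for $k\ge3$ these faces correspond to systems of alternating cycles that may overlap, and we shall see that overlapping and disjoint systems contribute at the same order.

In this paper, we determine the asymptotics of all expected face numbers, including the constants, for every fixed $k\ge3$. We express the external angle of a face through the density of simultaneous ties between optimal assignments, and evaluate this density with a rapidly mixing Markov chain. The faces that dominate involve order $\sqrt n$ rows.

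Several ingredients come from earlier work. We use the projection formula of Affentranger and Schneider [7], [8]. The selection of dual potentials by shortest paths, and their use as coordinates, appear in Mordant's proof of the central limit theorem for random assignment [9]. The associated spanning tree is studied by Caracciolo *et al.* [10], and a Dirichlet law of the type in Lemma 1 appears in the work of Xu [11]. Here, we extend these coordinates to the normal cones of faces of any dimension. Counting sparse graphs by their kernels goes back to Wright [12].

The paper has the following structure. Section II describes the model. Section III gives exact expressions, and Section IV gives their asymptotics. Section V evaluates the constants for three objectives, and Section VI concludes. The longer proofs are in the appendices.

## II. MULTIOBJECTIVE ASSIGNMENT MODEL

In this section, we define the random polytope and recall the face structure of $B_n$.

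### A. Objectives

Let $B_n\subset\mathbb R^{n\times n}$ be the convex hull of the permutation matrices. Let $G_1,\dots,G_k$ be $n\times n$ matrices whose entries are independent standard Gaussian variables, and set

$$Q_{n,k}=\{(\langle G_1,X\rangle,\dots,\langle G_k,X\rangle):X\in B_n\}.$$

We write $f_j(Q_{n,k})$ for the number of $j$-dimensional faces. The number of extreme supported assignments, $N_{n,k}$, is the number of permutation matrices that uniquely maximize $\sum_m\theta_m\langle G_m,X\rangle$ for some $\theta\in(0,\infty)^k$.

The standard Gaussian density and distribution function are $\phi$ and $\Phi$, and $\bar\Phi=1-\Phi$. We put

$$\beta=\sqrt{2\log n},\qquad \lambda=n^{3/4}\sqrt{\log n}.$$

### B. Faces, Cores, and Kernels

The support of a face $F$ of $B_n$ is the union of the perfect matchings that are its vertices. Deleting the isolated edges from the support gives the *core* of $F$.

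A core is a bipartite graph, with row vertices and column vertices, in which all degrees are at least two and every edge lies in a perfect matching. Conversely, such a subgraph of the complete bipartite graph, together with a perfect matching of the remaining vertices, determines a face [13]. The direction space $\operatorname{lin}F$ consists of the matrices that are supported on the core and have zero row and column sums. It is thus the cycle space of the core.

Let a core $K$ have components $K_1,\dots,K_c$, with $\ell_1\ge\dots\ge\ell_c$ columns, and let $\ell=\sum_a\ell_a$. We call $K$ an *$r$-core* if its cycle space has dimension $r$. It then has $2\ell+r-c$ edges. We write $\tau(K)$ for the product of the numbers of spanning trees of its components. Isomorphisms and automorphisms always map rows to rows.

The *kernel* $\mathcal K$ of $K$ is obtained by suppressing all vertices of degree two. The remaining vertices keep their type, row or column. A component that is a cycle becomes a single edge without vertices, which we call a *circle*. The number of circles is $c_0$. The group $\operatorname{Aut}\mathcal K$ permutes the vertices, the half-edges, and the circles.

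The core is recovered by replacing each edge $e$ of $\mathcal K$ by a path of $m_e$ edges, which is closed if $e$ is a circle. Here $m_e$ is odd if $e$ joins a row to a column, and even otherwise. Replacing one edge of a graph by a path of three edges induces a bijection of perfect matchings. Hence, among subdivisions with these parities and all $m_e\ge3$, either all are cores or none is.

We call $\mathcal K$ *admissible* if all of these subdivisions are cores and every vertex of $\mathcal K$ has degree three. The finite set of admissible kernels with $r$-dimensional cycle space is denoted by $\mathfrak K_r$. It contains the union of $r$ circles.

## III. EXACT EXPRESSIONS

In this section, we reduce the face numbers to angle sums and give an exact expression for the contribution of each core.

### A. Face Numbers and Angle Sums

The external angle $\gamma(F)$ is the probability that a standard Gaussian vector of $(\operatorname{lin}F)^\perp$ lies in the normal cone of $B_n$ at $F$. Let $\alpha_j(F)$ be the sum of the normalized internal angles of $F$ at its $j$-dimensional faces, with $\alpha_{\dim F}(F)=1$. Define

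$$A_{r,j}=\sum_{\dim F=r}\alpha_j(F)\gamma(F).$$

The polytope $Q_{n,k}$ is linearly isomorphic to the projection of $B_n$ onto the span of $G_1,\dots,G_k$, which is a uniformly distributed subspace. Hence the formula of [7] (see [8, Prop. 2.2]) gives, for $0\le j<k\le\dim B_n$,

$$E[f_j(Q_{n,k})]=2\,(A_{k-1,j}+A_{k-3,j}+\cdots).\tag{1}$$

### B. Tie Weights

For $v\in\mathbb R^n$ and nonempty $S\subset[n]=\{1,\dots,n\}$, define

$$w_S(v)=\int_{\mathbb R}\prod_{y\in S}\phi(s-v_y)\prod_{y\notin S}\Phi(s-v_y)\,ds.$$

In particular, $p_y=w_{\{y\}}$ is the probability that coordinate $y$ is the largest when $v$ is added to a standard Gaussian vector.

Let $\Lambda$ be the Laplacian on $[n]$ with conductances $w_{\{y,z\}}$, and let $\Delta>0$ be its principal cofactor. By the matrix-tree theorem, $\Delta$ is the total weight of all spanning trees. From now on, $v_n=0$ and $dv=dv_1\cdots dv_{n-1}$.

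*Lemma 1:* The measure $\mu(dv)=(n-1)!\,\Delta(v)\,dv$ is a probability measure, under which $p$ is uniformly distributed on the simplex.

*Proof:* Let $U(v)$ be the expected largest coordinate of the shifted Gaussian vector. Its gradient is $p$ and its Hessian is $\Lambda$. Thus $U$ is strictly convex on $\{v_n=0\}$, and the map $v\mapsto(p_1,\dots,p_{n-1})$ is injective with Jacobian $\Delta$. For $p^*$ in the open simplex,

$$U(v)-\langle p^*,v\rangle\ge\max_yv_y-\langle p^*,v\rangle\to\infty\quad\text{as }|v|\to\infty.$$

The left side therefore has a minimum, at which $p=p^*$. So the map is onto the open simplex, whose volume is $1/(n-1)!$. ∎

### C. Total External Angle of a Core

Let $K$ be an $r$-core with $r\ge1$ and $\ell\le n$. Let $g_n(K)$ be the sum of $\gamma(F)$ over all faces whose core is isomorphic to $K$.

Consider an injection $x$ of the column vertices of $K$ into $[n]$. Let $S_a$ be the image of the columns of $K_a$, let $S=\bigcup_aS_a$, and let $T_i$ be the image of the neighborhood of row $i$. Take as *nodes* the components $K_a$ and the columns outside $S$. Every node except $K_1$ makes one choice:

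- A column $y\notin S$ chooses a column $z\ne y$, with weight $w_{\{y,z\}}$.
- A component $K_a$ chooses one of its rows $i$ and a column $z\notin S_a$, with weight $w_{T_i\cup\{z\}}/w_{T_i}$.

In both cases the node points to the node containing $z$. Let $D_x$ be the sum of the products of the weights over all choices that form a tree directed toward $K_1$.

*Theorem 1:* The total external angle of the core $K$ is

$$g_n(K)=\frac{(2\pi)^{r/2}\sqrt{\tau(K)}}{|\operatorname{Aut}K|}\;n\,E_\mu[H_K],\qquad H_K=\frac1\Delta\sum_xD_x\prod_{i}w_{T_i},\tag{2}$$

where the product is over the rows of $K$.

*Proof:* See Appendix A.

## IV. ASYMPTOTIC BEHAVIOR

Expression (2) does not yet show how the angles depend on $n$. In this section, we fix $r$ and $k$ and let $n\to\infty$. The letter $C$ denotes constants that depend only on $r$, and $n$ is assumed to be large.

### A. A Single Core

Define

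$$\Xi_n(K)=(2\pi)^{r/2}(2\beta)^r\Big(\frac2n\Big)^{r-c}\,\frac{\sqrt{\tau(K)}\,\prod_a\ell_a}{|\operatorname{Aut}K|}.\tag{3}$$

*Theorem 2:* There is a decomposition $g_n=g_n'+g_n''$ into nonnegative terms with the following properties.

i) The sum of $g_n''(K)$ over all isomorphism classes of $r$-cores is at most $C$.

ii) Every $r$-core satisfies $g_n'(K)\le C\,\Xi_n(K)\,e^{-\ell^2/(Cn)}$.

iii) Consider a sequence of $r$-cores with $c$ components and maximum degree at most three, such that each $\ell_a/\sqrt n$ has a finite positive limit. Then $g_n'(K)\sim\Xi_n(K)\,e^{-\ell^2/n}$.

*Proof:* See Appendix B.

### B. Angle Sums

Let $\mathcal K\in\mathfrak K_r$, and assign a variable $t_e>0$ to each edge. Write $|t|=\sum_et_e$, and let $|t|_a$ be the same sum over component $a$. Let

$$\Psi_{\mathcal K}(t)=\sum_{\mathcal T}\prod_{e\notin\mathcal T}t_e,$$

where $\mathcal T$ runs over the maximal spanning forests of $\mathcal K$. A circle belongs to no forest. This polynomial is homogeneous of degree $r$, and $\tau(K)=\Psi_{\mathcal K}(m)$.

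By the bijection of perfect matchings in Section II-B, all faces with kernel $\mathcal K$ and all $m_e\ge3$ are copies of one polytope in the cycle space of $\mathcal K$. The lengths affect only the metric, since a flow $(\varphi_e)$ has squared norm $\sum_em_e\varphi_e^2$.

Let $\alpha_j(\mathcal K,t)$ be the angle sum $\alpha_j$ of this polytope for the squared norm $\sum_et_e\varphi_e^2$. For $0\le j\le r$, it is positive, bounded, continuous, and invariant under scaling of $t$.

*Theorem 3:* For $r\ge1$ and $0\le j\le r$, we have $A_{r,j}\sim a_{r,j}\lambda^r$, where

$$a_{r,j}=(32\pi)^{r/2}\sum_{\mathcal K\in\mathfrak K_r}\frac{2^{\,r-c-c_0}}{|\operatorname{Aut}\mathcal K|}\int_{t>0}\alpha_j(\mathcal K,t)\sqrt{\Psi_{\mathcal K}(t)}\;e^{-|t|^2}\prod_{a\text{ not a circle}}|t|_a\;dt\tag{4}$$

is finite and positive.

*Proof:* See Appendix C.

### C. Face Numbers and Extreme Supported Assignments

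We can now state the main result.

*Theorem 4:* Let $k\ge3$ and $0\le j<k$, and put $\kappa_{k,j}=2a_{k-1,j}$. Then

$$E[f_j(Q_{n,k})]\sim\kappa_{k,j}\big(n^{3/4}\sqrt{\log n}\big)^{k-1},\tag{5}$$

$$E[N_{n,k}]\sim2^{-k}\kappa_{k,0}\big(n^{3/4}\sqrt{\log n}\big)^{k-1}.\tag{6}$$

*Proof:* By Theorem 3 and $A_{0,j}\le1$, the first term of (1) dominates. This gives (5), and also $E[f_0(Q_{n,k-1})]=O(\lambda^{k-2})$.

Almost surely, distinct permutation matrices have distinct images. For each open orthant, count the vertices of $Q_{n,k}$ whose open normal cone meets that orthant. By symmetry, each of these $2^k$ counts has expectation $E[N_{n,k}]$, and every vertex is counted at least once.

If a vertex is counted twice, then by convexity its open normal cone contains a vector with a zero coordinate. The corresponding permutation then gives a vertex of one of the $k$ polytopes obtained by omitting an objective. Hence

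$$0\le2^kE[N_{n,k}]-E[f_0(Q_{n,k})]\le k2^kE[f_0(Q_{n,k-1})],$$

and (6) follows. ∎

## V. NUMERICAL VALUES AND DISCUSSION

In this section, we evaluate the constants for $k=3$, that is, $r=2$. There are two admissible kernels. The remaining connected cubic multigraph on two vertices has a bridge and is not admissible.

The first kernel consists of two circles. Its faces are rectangles, it has two automorphisms, and $\Psi=t_1t_2$. Its contribution to $\kappa_{3,2}$ is

$$8\pi\int_{t>0}\sqrt{t_1t_2}\,e^{-|t|^2}dt=8\pi\cdot\frac\pi8\cdot\frac{\sqrt\pi}4=\frac14\pi^{5/2}.$$

The second kernel consists of three edges joining one row to one column. Its faces are triangles, it has six automorphisms, and $\Psi=t_1t_2+t_2t_3+t_3t_1$.

On the triangle $|t|=1$, we have $\Psi=(R^2-\delta^2)/2$, where $\delta$ is the distance from the centroid and $R=\sqrt{2/3}$ is the circumradius. The part of a half-ball of radius $R$ that lies above an inscribed equilateral triangle has volume $(\frac23-\frac5{16})\pi R^3$. Therefore

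$$\int_{|t|=1}\sqrt\Psi\,dt_1dt_2=\frac1{\sqrt6}\cdot\frac{17\pi R^3}{48}=\frac{17\pi}{216}.$$

The contribution of this kernel to $\kappa_{3,2}$ is

$$\frac{64\pi}3\cdot\frac{17\pi}{216}\int_0^\infty s^4e^{-s^2}ds=\frac{17}{27}\pi^{5/2}.$$

The pair $(\alpha_0,\alpha_1)$ equals $(1,2)$ for a rectangle and $(\frac12,\frac32)$ for a triangle. This gives Table I.

TABLE I
LIMITS OF THE EXPECTATIONS DIVIDED BY $n^{3/2}\log n$, FOR THREE OBJECTIVES

| Quantity | Limit | Value |
|---|---|---|
| Vertices | $\frac{61}{108}\pi^{5/2}$ | 9.88 |
| Edges | $\frac{13}{9}\pi^{5/2}$ | 25.27 |
| Facets | $\frac{95}{108}\pi^{5/2}$ | 15.39 |
| Extreme supported assignments | $\frac{61}{864}\pi^{5/2}$ | 1.24 |

Overlapping cycles thus account for $68/95$ of the expected number of facets. Treating two simultaneous ties as occurring on disjoint cycles would miss most of the count.

The constants admit an independent check, which is not used in the proofs. If we weight each two-dimensional face by its area instead of $\alpha_j$, the two kernels give $\frac{2\pi}3n^2\log n$ and $\frac{4\pi}3n^2\log n$. The weighted sum is the second intrinsic volume of $B_n$. This equals $\pi(E[h^2]-n)$, where $h=\max_{X\in B_n}\langle G_1,X\rangle$. Since $h$ concentrates at $(1+o(1))n\sqrt{2\log n}$ [15], both computations give $2\pi n^2\log n$.

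## VI. CONCLUSION

We have determined the expected face numbers of Gaussian projections of the Birkhoff polytope in every fixed dimension $k\ge3$, and with them the expected number of extreme supported assignments. Each additional objective multiplies these numbers by a factor of order $n^{3/4}\sqrt{\log n}$. The dominant faces are subdivisions of cubic multigraphs by paths of length of order $\sqrt n$. The results concern expectations for Gaussian costs and fixed $k$. Concentration, other cost distributions, and growing $k$ are not treated here.

## APPENDIX A
## PROOF OF THEOREM 1

Fix a face $F$ together with an identification of its core with $K$. Call the components of its support *blocks*. These are the $K_a$ and the isolated edges. For a matrix $G$ and potentials $(s,v)$, the *slack* of entry $(i,y)$ is $s_i-v_y-G_{iy}$.

By strict complementarity in linear programming, $G$ lies in the relative interior of the normal cone at $F$ if and only if some potentials give zero slack on the support and positive slack elsewhere. The equalities on the support determine the potentials up to adding one constant, to both $s$ and $v$, on each block.

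Regard an entry $(i,y)$ between different blocks as an arc from the block of $i$ to the block of $y$, with length equal to its slack. Consider two distinct paths from the same block to $K_1$. The difference of their lengths does not depend on the constants. It is a nonzero linear function of $G\in(\operatorname{lin}F)^\perp$, because the entries between blocks are free coordinates. Hence, for almost every $G$ in the cone, the shortest paths to $K_1$ are unique and form a tree $\mathcal A$ directed toward $K_1$.

Subtract from the potentials on each block its distance to $K_1$. The slack is then zero on the graph $\mathcal G=\operatorname{supp}F\cup\mathcal A$ and positive elsewhere. Conversely, potentials with this property show that $G$ lies in the normal cone and that $\mathcal A$ is its shortest-path tree. Up to a null set, the cone is therefore a disjoint union of cells indexed by $\mathcal A$.

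A cell is parametrized by $s\in\mathbb R^n$, by $v$ with $v_n=0$, and by the entries outside $\mathcal G$, which are subject only to $G_{iy}<s_i-v_y$. The map

$$(s,v)\mapsto(s_i-v_y)_{(i,y)\in\mathcal G}$$

is given by the reduced incidence matrix of the connected graph $\mathcal G$. Its image is the orthogonal complement of the cycle space. By the matrix-tree theorem, it multiplies volume by $\sqrt{\tau(\mathcal G)}=\sqrt{\tau(K)}$.

The standard Gaussian density on $(\operatorname{lin}F)^\perp$ is $(2\pi)^{r/2}\prod_{i,y}\phi(G_{iy})$. We integrate first over the free entries and then over each $s_i$. The cell has Gaussian measure

$$(2\pi)^{r/2}\sqrt{\tau(K)}\int\prod_{i=1}^nw_{\mathcal G(i)}(v)\,dv,\tag{A.1}$$

where $\mathcal G(i)$ is the neighborhood of row $i$ in $\mathcal G$. Summing over $\mathcal A$ turns the integrand into $D_x\prod_iw_{T_i}$.

For each $x$, there are $n!$ ways to label the rows of $K$ and to match the remaining rows with the remaining columns. Every face with core isomorphic to $K$ arises $|\operatorname{Aut}K|$ times in this way. Since $n!\,dv=n\,\mu(dv)/\Delta$, we obtain (2). ∎

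## APPENDIX B
## PROOF OF THEOREM 2

### A. Exceptional Potentials

Call $v$ *good* if

$$n^{-M}\le p_y\le\frac{M\log n}n\ \text{ for all }y,\qquad\Big|n\sum_yp_y^2-2\Big|\le n^{-1/4},\qquad\sum_yp_y^{2r+1}\le Mn^{-2r}.$$

By Lemma 1, $p$ is distributed as a vector of independent standard exponential variables divided by their sum. The average of any fixed power of these variables is within $n^{-1/3}$ of its mean, except with probability smaller than every power of $1/n$. A union bound handles the largest and the smallest variable. We can thus fix $M=M(r)$ so that the bad set has $\mu$-measure $O(n^{-6r-4})$.

Let $g_n'$ and $g_n''$ be the parts of (2) that come from good and bad $v$, respectively.

Put $R=\max_yv_y-\min_yv_y$. For $z\notin T$, the ratio $w_{T\cup\{z\}}/w_T$ is the mean of $(\phi/\Phi)(s-v_z)$ under the normalized integrand of $w_T$. That integrand is an increasing function times a Gaussian density, whose variance is at most one and whose mean lies between the extreme values of $v$. The function $(\phi/\Phi)(s)$ is decreasing and at most $1+|s|$. Removing the increasing factor can only increase the mean, so

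$$w_{T\cup\{z\}}\le(2+R)\,w_T.\tag{B.1}$$

A graph $\mathcal G$ in (A.1) determines $F$ and $\mathcal A$, and it enters $\sum_Kg_n(K)$ with total coefficient at most one. Contract a perfect matching of $\mathcal G$, and direct the other edges from rows to columns. The resulting digraph has $n-1+r$ arcs. The components of the core become strongly connected, because each of their arcs lies on an alternating cycle. Hence the digraph contains a spanning tree directed toward some vertex.

Deleting the other $r$ arcs leaves one row of degree one, and $n-1$ rows of degree two that form a spanning tree on the columns. The total weight of all such reduced graphs is $n!\,\Delta\sum_yp_y=n!\,\Delta$. Each arises from at most $n^{2r}$ graphs $\mathcal G$, and $\tau(K)\le Cn^r$. By (B.1),

$$\sum_Kg_n''(K)\le Cn^{3r+1}E_\mu\big[(2+R)^r;\,v\text{ bad}\big].$$

Comparing the two extreme coordinates gives $\min_yp_y\le e^{-R^2/4}$. Also, $\mu(\min_yp_y<\varepsilon)\le n^2\varepsilon$. Hence $E_\mu[(2+R)^{2r}]\le Cn^2$, and the Cauchy–Schwarz inequality proves i).

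In the rest of this appendix, $v$ is good and all estimates are uniform in $v$.

### B. Tie Weights

Call a column $y$ *typical* if $p_y\ge1/(n\log n)$. The other columns have total $p$-mass at most $1/\log n$. We claim that, for $|T|\le r+2$,

$$\frac1C\le\frac{w_T}{\beta^{|T|-1}\prod_{y\in T}p_y}\le C,\tag{B.2}$$

and that this ratio is $(|T|-1)!+o(1)$ if all columns of $T$ are typical.

Choose $s_0$ with $\prod_y\Phi(s_0-v_y)=e^{-1}$, and put $\xi_y=s_0-v_y$. Then $p_y\ge\bar\Phi(\xi_y)/e$. It follows that $\xi_y\ge(1-o(1))\beta$ and $\sum_y\bar\Phi(\xi_y)=1+o(1)$.

Fix $\sigma\in\mathbb R$. If $\bar\Phi(\xi_y)\ge1/(n\log n)$, then $\xi_y\sim\beta$ and $\bar\Phi(\xi_y+\sigma/\beta)\sim e^{-\sigma}\bar\Phi(\xi_y)$. By monotonicity, the remaining terms sum to $o(1)$ both before and after this shift. Thus

$$J_T(\sigma):=\prod_{y\notin T}\Phi(\xi_y+\sigma/\beta)\to\exp(-e^{-\sigma}).$$

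The function $\log J_T$ is concave, and the slope of its limit is unbounded as $\sigma\to-\infty$. Hence, for every $L$ and all large $n$,

$$J_T(\sigma)\le C_Le^{L\sigma},\qquad\sigma\le0.\tag{B.3}$$

If coordinate $y$ is the largest, then either it exceeds $s_0-\beta$ or all other coordinates are below $s_0-\beta$. Therefore

$$n^{-M}\le p_y\le\bar\Phi(\xi_y-\beta)+J_{\{y\}}(-\beta^2).$$

With $L=M$ in (B.3), this gives $\zeta_y:=\xi_y/\beta\le C$.

We now substitute $s=s_0+\sigma/\beta$ in the definition of $w_T$. Dominated convergence, justified by (B.3), yields

$$w_T=\frac{\prod_{T}\phi(\xi_y)}\beta\int e^{-\sigma\sum_T\zeta_y-|T|\sigma^2/(2\beta^2)}J_T(\sigma)\,d\sigma\sim\frac{\prod_T\phi(\xi_y)}\beta\,\Gamma\Big(\sum_T\zeta_y\Big).$$

The case $|T|=1$ shows that $\zeta_y\to1$ for typical $y$. It also shows that the ratio in (B.2) is asymptotic to $\Gamma(\sum_T\zeta_y)/\prod_T\Gamma(\zeta_y)$. This proves the claim.

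### C. A Markov Chain on the Columns

Put $\omega_{yz}=w_{\{y,z\}}$ for $y\ne z$, and $\omega_{yy}=\beta p_y^2$. Define

$$W=\sum_{y,z}\omega_{yz},\qquad\nu_y=\frac1W\sum_z\omega_{yz},\qquad P(y,z)=\frac{\omega_{yz}}{W\nu_y}.$$

Then $P$ is reversible with stationary law $\nu$, and $\Lambda=W\operatorname{diag}(\nu)(I-P)$.

By (B.2), $W\sim\beta$. The ratios $\nu_y/p_y$ and $P(y,z)/\nu_z$ lie in $[1/C,C]$, and they tend to one for typical columns. Consequently,

$$\max_y\nu_y\le\frac{C\log n}n,\qquad\sum_y\nu_y^2\sim\frac2n,\qquad\sum_y\nu_y^{2r+1}\le Cn^{-2r}.\tag{B.4}$$

Separating the typical columns from the others also gives

$$\sum_{y,z}\nu_y|P(y,z)-\nu_z|=o(1),\qquad\eta:=\sum_{y,z}\nu_y\nu_z|P(y,z)-\nu_z|=o(1/n).\tag{B.5}$$

Let $\Pi=\mathbf 1\nu^{\mathsf T}$. For a constant $\delta\in(0,\frac12]$, we can write $P=\delta\Pi+(1-\delta)P'$, where $P'$ is stochastic, preserves $\nu$, and satisfies $P'(y,z)\le C\nu_z$. Hence

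$$|P^m(y,z)-\nu_z|\le C(1-\delta)^m\nu_z,\qquad m\ge1.$$

Put $A=I-P+\Pi$ and $Z=A^{-1}=I+\sum_{m\ge1}(P^m-\Pi)$. Then

$$|(Z-I)(y,z)|\le C\nu_z,\qquad\det A=\exp\Big(-\sum_{m\ge1}\frac{\operatorname{tr}(P^m-\Pi)}m\Big)\ge\frac1C.\tag{B.6}$$

A set used as a subscript denotes a principal submatrix or a subvector. For nonempty $S$, define

$$\rho(S)=\frac{\det(I-P)_{S^c}}{\det A}.$$

The numerator is at most one by Hadamard's inequality, applied after symmetrization. Thus $\rho(S)\le C$ for every $S$.

Suppose now that $|S|\le n^{2/3}$, so that $\nu(S)=o(1)$. By (B.6), the matrix $Z_S-I$ has absolute row sums at most $C\nu(S)$, and the trace of its $m$th power is at most $(C\nu(S))^m$ in modulus. Hence $\det Z_S=1+o(1)$, and $Z_S^{-1}-I$ has absolute row sums $o(1)$.

For $\varepsilon>0$, the matrix $I-P+\varepsilon\Pi$ has determinant $\varepsilon\det A$ and inverse $Z+(\varepsilon^{-1}-1)\Pi$. We apply Jacobi's identity for complementary minors and let $\varepsilon\to0$. This gives

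$$\rho(S)=\det Z_S\cdot\nu_S^{\mathsf T}Z_S^{-1}\mathbf 1\sim\nu(S),\qquad|S|\le n^{2/3}.\tag{B.7}$$

In particular, $\rho(\{y\})=\nu_y$ exactly, and so $\Delta=W^{n-1}\det A\prod_y\nu_y$. Therefore, for every nonempty $S$,

$$\frac{\det\Lambda_{S^c}}\Delta=W\rho(S)\prod_{y\in S}\frac1{W\nu_y}.\tag{B.8}$$

Next, let $h_b(y)$ be the probability that the chain started at $y$ first visits $S$ in $S_b$, counting time zero. The vector $\psi=(I-P)h_b$ is supported on $S$ and satisfies $\nu^{\mathsf T}\psi=0$. Moreover, $h_b=Z\psi+(\nu^{\mathsf T}h_b)\mathbf 1$. Restricting this identity to $S$ and multiplying by $\nu_S^{\mathsf T}Z_S^{-1}$ yields

$$\nu^{\mathsf T}h_b=\frac{\nu_S^{\mathsf T}Z_S^{-1}\mathbf 1_{S_b}}{\nu_S^{\mathsf T}Z_S^{-1}\mathbf 1}=\frac{\nu(S_b)}{\nu(S)}+o(1),\qquad|S|\le n^{2/3}.\tag{B.9}$$

### D. A Probabilistic Form of $H_K$

For $z\notin S_a$, let $q_a(z)=\sum_{i\in K_a}w_{T_i\cup\{z\}}/w_{T_i}$, and let $q_a=0$ on $S_a$. Put $q_{ab}=\sum_zq_a(z)h_b(z)$.

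By the directed matrix-tree theorem, $D_x$ is the determinant of a Laplacian indexed by $K_2,\dots,K_c$ and $S^c$. Its block on $S^c$ is $\Lambda_{S^c}$. Taking the Schur complement of this block gives

$$D_x=\Theta\,\det\Lambda_{S^c}.$$

Here $\Theta$ is the determinant of the matrix indexed by $a,b\in\{2,\dots,c\}$ with off-diagonal entries $-q_{ab}$ and diagonal entries $\sum_{b\ne a}q_{ab}$, where the last sum includes $b=1$. If $c=1$, then $\Theta=1$. Since $\Theta$ is itself a sum over directed trees, (B.2) implies

$$0\le\Theta\le\prod_{a\ge2}\sum_zq_a(z)\le C\beta^{c-1}\prod_{a\ge2}\ell_a.\tag{B.10}$$

Fix a perfect matching of $K$. On the column vertices, draw an arc $u\to u'$ whenever the row matched to $u$ is adjacent to $u'\ne u$. This digraph has $\ell+r-c$ arcs, and its components are strongly connected. If $u$ has out-degree $d$ and is matched to row $i$, define $\vartheta_u$ by

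$$w_{T_i}=W\nu(x_u)\,\beta^{d-1}\vartheta_u\prod_{u\to u'}P(x_u,x_{u'}).\tag{B.11}$$

Then $\vartheta_u=1$ if $d=1$. By (B.2), $\vartheta_u\le C$ in all cases, and $\vartheta_u=2+o(1)$ if $d=2$ and the three columns are typical.

In each component, choose a root of smallest in-degree and a spanning tree directed away from it. Let $X$ be the random labeling in which the roots are independent with law $\nu$, and every other label is obtained from the label of its parent by an independent step of $P$. Each $X_u$ has law $\nu$.

There are $r$ arcs outside the trees. Set aside one arc entering each root, and let $u_1,\dots,u_{r-c}$ be the heads of the others. Combining (2), (B.8), and (B.11), we obtain

$$H_K=W\beta^{r-c}\,E\Big[\mathbf 1\{X\text{ injective}\}\,\rho(S)\,\Theta\,\chi\prod_{m=1}^{r-c}\nu(X_{u_m})\Big],\tag{B.12}$$

where the expectation is over $X$, and

$$\chi=\prod_u\vartheta_u\prod_{u\to u'\text{ outside the trees}}\frac{P(X_u,X_{u'})}{\nu(X_{u'})}\le C.$$

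### E. The Uniform Bound

Since $P=\delta\Pi+(1-\delta)P'$, each label may be generated, independently with probability $\delta$, as a fresh sample from $\nu$. Except with probability $e^{-\delta\ell/8}$, there are at least $\delta\ell/2$ fresh samples. By Maclaurin's inequality, $m$ independent samples from any law on $[n]$ are distinct with probability at most $e^{-m(m-1)/(2n)}$. As $\ell\le n$,

$$\Pr\{X\text{ injective}\}\le Ce^{-\ell^2/(Cn)}.$$

By (B.4), each $n\nu(X_u)$ is bounded in $L^{2r}$. By Hölder's inequality, any product of at most $r$ such variables is bounded in $L^2$.

If $\ell\le n^{2/3}$, then $\rho(S)\le C\sum_u\nu(X_u)$ by (B.7). Applying (B.10) and the Cauchy–Schwarz inequality to (B.12) gives

$$nH_K\le C\beta^rn^{-(r-c)}\,\ell\prod_{a\ge2}\ell_a\;e^{-\ell^2/(Cn)}.$$

If $\ell>n^{2/3}$, we use $\rho(S)\le C$ instead. This costs a factor of at most $n$, which the exponential absorbs after an increase of $C$. Since $\ell\le r\ell_1$, statement ii) follows.

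### F. The Limit

Assume the hypotheses of iii). Exactly $r-c$ vertices have out-degree two, and exactly $r-c$ have in-degree two. The roots have in-degree one. Thus $u_1,\dots,u_{r-c}$ are distinct.

Order the vertices so that parents come first. We construct $X$ together with a second labeling $Y$. At a root, let $Y_u=X_u$. At any other vertex, given the past, draw $(X_u,Y_u)$ from a maximal coupling of the appropriate row of $P$ and $\nu$. The $Y_u$ are then independent with law $\nu$. By (B.5),

$$\Pr\{X_u\ne Y_u\}=o(1),\qquad E\big[\nu(X_u)+\nu(Y_u);\,X_u\ne Y_u\big]\le\eta.\tag{B.13}$$

Let $u$ precede $u'$, and consider the event that exactly one of the equalities $X_u=X_{u'}$ and $Y_u=Y_{u'}$ holds. We split it into two parts.

- Suppose $X_u\ne Y_u$. Given the past, each label at $u'$ has law at most $C\nu$. By (B.13), this part has probability at most $C\eta$.
- Suppose $X_u=Y_u$. Then $X_{u'}\ne Y_{u'}$, so $u'$ has a parent $u''$. This part has probability at most $E|P(X_{u''},X_u)-\nu(X_u)|$. If $u''\ne u$, the joint law of $(X_{u''},X_u)$ is at most $C\nu\otimes\nu$, and the bound is $C\eta$. For the at most $\ell$ pairs with $u''=u$, the bound is $C\max_y\nu_y$.

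Since $\ell=O(\sqrt n)$, the sum over all pairs is $O(\ell^2\eta+\ell\max_y\nu_y)=o(1)$. Thus, with probability tending to one, $X$ is injective if and only if $Y$ is.

The following relations hold in probability. Chebyshev's inequality for $Y$, together with (B.4) and (B.13), gives

$$\sum_{u\in K_a}\nu(X_u)\sim\frac{2\ell_a}n.$$

On the event that $X$ is injective, (B.7) and (B.9) then give

$$\rho(S)\sim\frac{2\ell}n,\qquad\nu^{\mathsf T}h_b=\frac{\ell_b}\ell+o(1).$$

Each $X_u$ is typical with probability $1-o(1)$. Hence $\chi\to2^{r-c}$, and all but $o(\ell)$ rows have degree two and two typical neighbors. For such a row and a typical $z\notin S_a$, the ratio $w_{T_i\cup\{z\}}/w_{T_i}$ is $(2+o(1))\beta\nu_z$. All other ratios are at most $C\beta\nu_z$. It follows that

$$\sum_z|q_a(z)-2\beta\ell_a\nu_z|=o(\beta\ell_a),\qquad q_{ab}=2\beta\ell_a\Big(\frac{\ell_b}\ell+o(1)\Big).$$

After dividing row $a$ by $2\beta\ell_a$, the matrix that defines $\Theta$ becomes $(\mathbf 1\{a=b\}-\ell_b/\ell)_{a,b\ge2}+o(1)$. Its determinant is $\ell_1/\ell+o(1)$. Hence

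$$\Theta\sim(2\beta)^{c-1}\,\frac{\ell_1}\ell\prod_{a\ge2}\ell_a.$$

The $L^2$ bounds of Appendix B-E allow us to insert these limits in (B.12). We obtain

$$nH_K=(2\beta)^rn^{-(r-c)}\prod_a\ell_a\,\Big(E\Big[\mathbf 1\{Y\text{ injective}\}\prod_mn\nu(Y_{u_m})\Big]+o(1)\Big).$$

The labels $Y_{u_m}$ are distinct with probability $1-o(1)$. Given their values, the remaining labels avoid them with probability $1-O(\ell\max_y\nu_y)$.

The number of equal pairs among the remaining labels has mean $\ell^2/n+o(1)$, and disjoint pairs are independent. By the Chen–Stein bound [14, Th. 1], this number is within total variation distance $O(\ell^3\sum_y\nu_y^3)=o(1)$ of a Poisson variable with the same mean.

Finally, $E[n\nu(Y_u)]\to2$ by (B.4). The last expectation is therefore $2^{r-c}e^{-\ell^2/n}+o(1)$. Inserting this in (2) proves iii). ∎

## APPENDIX C
## PROOF OF THEOREM 3

An $r$-dimensional polytope with $0/1$ vertices has at most $2^r$ vertices, so $\alpha_j(F)\le C$. By Theorem 2 i), we may replace $g_n$ by $g_n'$ in $A_{r,j}$, with an error of $O(1)$.

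A kernel component that is not a circle, and whose cycle space has dimension $r_a$, has at most $3(r_a-1)$ edges. Equality holds exactly when it is cubic. Hence there are finitely many kernels, and the number $d$ of edges of a kernel satisfies

$$d\le d^*=3(r-c)+c_0,$$

with equality exactly when all of its vertices have degree three.

We have $\tau(K)\le C\ell^r$, and each cycle component $K_a$ has $2\ell_a$ automorphisms. By Theorem 2 ii),

$$g_n'(K)\le C\beta^rn^{-(r-c)}\,\ell^{\,r/2+c-c_0}\,e^{-\ell^2/(Cn)}.\tag{C.1}$$

There are $O(\ell^{d-1})$ cores with a given kernel and a given $\ell$. Summing (C.1), the kernel contributes

$$O\big(\beta^rn^{3r/4}\,n^{-(d^*-d)/2}\big).$$

Thus kernels with a vertex of degree larger than three are negligible. So are cores with some $m_e\le2$, since they have one free length fewer. Only admissible kernels remain.

Fix $\mathcal K\in\mathfrak K_r$. By the orbit-stabilizer theorem, summing over isomorphism classes of cores with weight $1/|\operatorname{Aut}K|$ is the same as summing over length vectors $m$ with weight

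$$\frac1{|\operatorname{Aut}\mathcal K|}\prod_{a\text{ a circle}}\frac1{2\ell_a}.$$

Put $m_e=2\sqrt n\,t_e$. Each $m_e$ has a prescribed parity, so $t$ ranges over a grid of mesh $n^{-1/2}$. When $t$ converges to a point of the open orthant,

$$\ell_a\sim\sqrt n\,|t|_a,\qquad\tau(K)=(2\sqrt n)^r\,\Psi_{\mathcal K}(t),\qquad\alpha_j(F)=\alpha_j(\mathcal K,t),$$

and Theorem 2 iii) applies. The bound (C.1) provides an integrable majorant for the resulting Riemann sum. By (3) and dominated convergence, the contribution of $\mathcal K$ is asymptotic to the integral in (4) multiplied by

$$\frac{(2\pi)^{r/2}(2\beta)^r}{|\operatorname{Aut}\mathcal K|}\Big(\frac2n\Big)^{r-c}(2\sqrt n)^{r/2}\,2^{-c_0}\,n^{(c-c_0+d^*)/2}=(32\pi)^{r/2}\,\frac{2^{\,r-c-c_0}}{|\operatorname{Aut}\mathcal K|}\,\lambda^r.$$

Summing over the nonempty finite set $\mathfrak K_r$ proves Theorem 3. ∎
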